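# Fractional Lindstedt series at an arbitrary simple resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We consider an analytic perturbation of a Kolmogorov non-degenerate Hamiltonian with N degrees of freedom, near a simple resonance with a given Diophantine frequency. Nothing else is assumed on the perturbation. A formal solution in fractional powers of ε is shown to be the asymptotic expansion of true invariant tori if its normal exponent vanishes to all orders, or if its multiplicity is odd. For N ≤ 4 every formal solution is the expansion of true tori, while for N ≥ 10 this is false. We also study convergence, Gevrey order and Borel summability of the series.*

## 1. Introduction

An invariant torus of an integrable system whose frequencies obey one rational relation is a union of tori of one dimension less. Perturbation theory selects some of them and attaches to each a formal expansion, which in degenerate situations runs over fractional powers of the perturbation parameter. We ask which of these expansions describe actual motions.

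Let $r=N-1$, $I=(A,B)\in\mathbb R^r\times\mathbb R$ and $\varphi=(\alpha,\beta)\in\mathbb T^r\times\mathbb T$. We consider a real analytic Hamiltonian
$$H=H_0(I)+\varepsilon f(I,\varphi),\qquad \partial_IH_0(0)=(\omega,0),\qquad \det\partial_I^2H_0(0)\ne0,\tag{1.1}$$
where, for some $0<\gamma\le1\le\tau$,
$$|\omega\cdot\nu|\ge\gamma|\nu|^{-\tau}\qquad\text{for all }0\ne\nu\in\mathbb Z^r.\tag{1.2}$$
*These are the only assumptions.* By an invariant torus we mean a solution $X(\psi)=(I(\psi),\varphi(\psi))$, $\psi\in\mathbb T^r$, of
$$DX=E\nabla H(X),\qquad D=\omega\cdot\partial_\psi,\qquad E=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\tag{1.3}$$
which differs by a periodic function from some $X^0=(0,0,\psi,\beta_0)$. Averages over $\psi$ are written $\langle\cdot\rangle$.

Fractional series for (1.3) were introduced by Gallavotti, Gentile and Giuliani [GGG]. They assume that $H_0$ is convex, that the average of $f$ has a critical point of finite order, and that a certain second order coefficient does not vanish. They obtain hyperbolic tori for all small $\varepsilon$ of suitable sign, and elliptic tori on a Cantor set. Removing the assumptions and deciding Borel summability are among their open problems.

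Existence theorems for arbitrary $f$, under sign conditions on $H_0$, are in [Ch1], [Ch2], [CFG] and [T]. Recently Tong, Qin and Li [TQL] proved, for resonances of any order, that the conjectured number of tori (two, in our case) survives for *almost every* fixed frequency and for all $\varepsilon$ outside an exponentially small set. They too start from Puiseux series, and they pass to true solutions by moving the frequency. A null set of frequencies, which may depend on $f$, is left out. Here $\omega$ is given and never moves.

**Definition 1** (Fractional series). *A fractional Lindstedt series is a formal solution $X^0+\sum_{j\ge1}\eta^jX_j(\psi)$ of (1.3), where $\varepsilon=\sigma\eta^q$, $\sigma=\pm1$, $q\in\mathbb N$, and the $X_j$ are real analytic with $\alpha$-components of zero average.*

In Section 2 we construct three power series in $\varepsilon$ whose coefficients are analytic in $\beta\in\mathbb T$. They are a formal torus $\hat X(\beta,\varepsilon)$, the constant force $\hat\Gamma(\beta,\varepsilon)$ needed to keep it in place, and the square $\hat m(\beta,\varepsilon)$ of its normal Lyapunov exponent. The fractional Lindstedt series are exactly the series $\hat X(\beta_*(\eta),\sigma\eta^q)$, where $\beta_*$ is a real formal root of $\hat\Gamma(\cdot,\sigma\eta^q)$.

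The *multiplicity* $k$ of the series is that of the root; it is infinite if and only if $\hat\Gamma\equiv0$. Put $m(\eta)=\hat m(\beta_*(\eta),\sigma\eta^q)$. The series is *parabolic* if $m(\eta)=0$. Otherwise
$$m(\eta)=\varsigma c_0\eta^p(1+O(\eta)),\qquad c_0>0,\quad \varsigma=\pm1,\tag{1.4}$$
and the series is *hyperbolic* if $\varsigma=1$ and *elliptic* if $\varsigma=-1$.

**Definition 2** (Realized series). *The series is realized if, for $\eta$ in a set $\mathcal E\subset(0,\eta_0)$, there is a real invariant torus, analytic in a fixed strip, with the following properties.*

*(i) It has the given series as asymptotic expansion, uniformly in the strip.*

*(ii) Its linearized flow is reducible to a constant matrix with characteristic polynomial $z^{2r}(z^2-m)$, where $m$ is asymptotic to $m(\eta)$, and $m=0$ in the parabolic case.*

*(iii) $\mathcal E=(0,\eta_0)$ in the parabolic and hyperbolic cases. In the elliptic case $(0,\eta_1)\setminus\mathcal E$ has measure at most $C\exp(-c\,\eta_1^{-p/4\tau})$ for all $\eta_1<\eta_0$.*

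**Theorem 1.** *Assume (1.1) and (1.2).*

*(i) Every parabolic series is realized. It converges, unless $\hat\Gamma\equiv\hat m\equiv0$. In that case $\hat X(\beta,\varepsilon)$ converges for all $\beta$, and the whole resonant torus survives.*

*(ii) Every series of odd multiplicity is realized.*

*(iii) If $N\le4$, every fractional Lindstedt series is realized.*

**Corollary.** *Suppose that $N\le4$, or that $\hat\Gamma\not\equiv0$, or that $\hat m\equiv0$. Then there are at least two invariant tori with frequency $\omega$ for all small $\varepsilon$ outside a set whose part in $(-\varepsilon_1,\varepsilon_1)$ has measure $O(\exp(-\varepsilon_1^{-c}))$.*

**Theorem 2.** *Consider a non-parabolic series of finite multiplicity.*

*(i) In a fixed strip, $|X_j|\le C^j(j!)^{2\tau/p}$.*

*(ii) Let $\tau=1$. Re-expand $\eta$ and $X$ in the variable $t=c_0^{1/p}\eta+\dots$ defined by $m(\eta)=\varsigma t^p$, and write each of them as $\sum_{j=0}^{p-1}t^j\hat F_j(\varsigma t^p)$. Then the series $\hat F_j(\kappa^2)$ are Borel summable in $\kappa$. Their sums give the tori of Theorem 1: at $\kappa=t^{p/2}$ in the hyperbolic case, and as boundary values at $\kappa=it^{p/2}$ in the elliptic case.*

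**Theorem 3.** *(i) Let $\tau'\ge1$, and let $\omega$ be Diophantine but not with exponent $\tau'$. There are a convex $H_0$ and an $f$ having a hyperbolic series with $k=1$, $p=2$ and $t=\eta$, whose coefficients admit no bound $C^j(j!)^{\tau'}$. So the order in Theorem 2(i) cannot be lowered in general, and Theorem 2(ii) fails for every Diophantine $\omega$ that does not admit $\tau=1$.*

*(ii) For every $N\ge10$ there is a system satisfying (1.1) and (1.2) with a hyperbolic series of multiplicity $2$ such that, for every small $\varepsilon>0$, no invariant torus with frequency $\omega$ lies in a fixed neighbourhood of $\beta=\beta_0$.*

*Remarks.* (1) With $x=\beta-\beta_0$, the assumptions of [GGG] say that the leading terms of $\hat\Gamma$ are $\varepsilon(cx^{k_0}+a\varepsilon)$, with $ac\ne0$. Their theorem is then the case $k=1$, $p=2k_0-1$ of Theorem 1(ii). Here the root may be multiple, the exponent may vanish to all orders, and $\partial_B^2H_0$ may be zero.

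(2) Theorem 3(ii) shows that at an individual Diophantine frequency a formal solution need not come from a torus. The $H_0$ of that example is not convex. What remains open is listed in Section 7.

(3) Borel summability was proved in [CGGG] for non-degenerate hyperbolic tori with two frequencies and $\tau=1$.

(4) Counterterms are due to Moser [Mo] and Herman (see [F]). The idea that a formal degeneracy can force convergence goes back to Rüssmann [R]; for totally degenerate resonances see [CG] and [CFG]. Section 2 and Lemma 3 are close to [TQL, §2.1.1]. Quasi-analyticity of functions with dense poles is a theme of Borel and Denjoy [D], studied for small divisors in [MS] and [GS]. Propagation of smallness through annuli is also used in [TQL], at auxiliary frequencies.

Section 2 contains the formal theory. In Section 3 we construct tori with a prescribed normal matrix, at the price of counterterms. Their dependence on the normal exponent is studied in Sections 4 and 5. Theorems 1 and 2 are proved in Section 6, and Theorem 3 in the Appendices. The letters $C,c$ denote positive constants that may change from line to line.

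## 2. Lindstedt series

Let $L^0=E\nabla^2H_0(0)$. This matrix is nilpotent.

**Lemma 1.** *Let $\beta(x),\varepsilon(x)$ be formal power series in finitely many variables, with $\beta(0)=\beta_0$ and $\varepsilon(0)=0$.*

*(i) There are unique formal series $X=X^0+O(x)$, with analytic coefficients, and $\lambda=O(x)$, independent of $\psi$ and with zero angle components, such that*
$$DX=E\nabla H(X)+\lambda,\qquad\langle\varphi-(\psi,0)\rangle=(0,\beta(x)).$$
*Only the $B$-component $\Gamma$ of $\lambda$ can be non-zero.*

*(ii) There are formal matrices $G(\psi)=1+O(x)$ and $L=L^0+O(x)$, the latter constant, with $DG=E\nabla^2H(X)G-GL$. The series $m=\frac12\operatorname{tr}L^2$ does not depend on their choice.*

*Proof.* In degree $j$ the equations read $DI_j=\lambda_j+\dots$ and $D\varphi_j=\partial_I^2H_0(0)I_j+\dots$, where the dots are known. The average of the first fixes $\lambda_j$, that of the second fixes $\langle I_j\rangle$, and (1.2) gives the non-zero modes. Integration by parts gives
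$$\langle\partial_{\psi_i}X\cdot EDX\rangle=0,\qquad\langle\partial_{\psi_i}X\cdot\nabla H(X)\rangle=0.\tag{2.1}$$
Hence the $A$-components of $\lambda$ vanish.

In (ii) the equation in degree $j$ is $DG_j-[L^0,G_j]+L_j=\dots$. It is solvable because $\operatorname{ad}L^0$ is nilpotent. If $(G',L')$ is another solution, then $Q=G^{-1}G'$ satisfies $DQ=LQ-QL'$. By induction on the degree $Q$ is constant, so $L$ and $L'$ are conjugate. ∎

Taking $x=\varepsilon$, with $\beta$ as a parameter, defines $\hat X,\hat\Gamma,\hat m$. By uniqueness, all other cases are obtained from these by substitution. This justifies the description given after Definition 1.

**Lemma 2.** *If $\hat\Gamma\not\equiv0$, then for each $\sigma$ there are at least two series of odd multiplicity, with different $\beta_0$.*

*Proof.* The action $\mathcal W=\langle I\cdot D\varphi-H(\hat X)\rangle$ is periodic in $\beta$, and the equations give $\partial_\beta\mathcal W=-\hat\Gamma$. So the first non-zero coefficient of $\hat\Gamma$ has zero average, and therefore has two zeros of odd order. At either zero, formal Weierstrass preparation replaces $\hat\Gamma$ by a real distinguished polynomial of odd degree. Its roots are Puiseux series in $\sigma\varepsilon$, and the non-real ones come in conjugate pairs. Hence some real root has odd multiplicity. ∎

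## 3. Counterterms and Newton iteration

We use the algebra norms $\|u\|_{s}=\sum_\nu|u_\nu|e^{s|\nu|}$. Fix $s>0$ so small that $U\mapsto\nabla H(X^0+U)$ is holomorphic, with uniformly bounded derivatives, on a fixed ball of each norm $\|\cdot\|_{s'}$ with $0\le s'\le4s$. Symmetric $2\times2$ matrices are identified with $2N\times2N$ matrices supported in the $(B,\beta)$ block.

The parameters are $x=(I_0,\beta,\varepsilon,\Lambda)$, with $\Lambda$ symmetric $2\times2$. They vary in a complex neighbourhood of $x^0=(0,\beta_0,0,\Lambda^0)$, where $\Lambda^0=\operatorname{diag}(\partial_B^2H_0(0),0)$. We put
$$m=\kappa^2=-\det\Lambda.$$
The unknown is $u=(U,\lambda,\mu,G,L)$. Here $X=(I_0,\psi,\beta)+U(\psi)$ with $\langle U\rangle=0$, the counterterms are $\lambda\in\mathbb C^{2N}$ and a symmetric $2\times2$ matrix $\mu$, the matrix $G(\psi)$ is symplectic, and $L$ is a constant Hamiltonian matrix.

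Let $Y=G^{-1}\partial_\psi X$. Let $V$ be the $2N\times2$ matrix whose $(B,\beta)$-rows are the identity, whose $\alpha$-rows vanish, and whose $A$-rows are fixed by $\langle Y\rangle^TEV=0$. With $\mathsf A=E(\nabla^2H(X)+\mu)$, we want to annihilate
$$e=DX-E(\nabla H(X)+\mu U)-\lambda,\qquad R=G^{-1}(DG-\mathsf AG)+L,\qquad Z=-V^TELV-\Lambda.\tag{3.1}$$
For $\varepsilon=0$ there is an exact solution $u_0$, given by $U=0$, $G=1$, $L=\mathsf A$ and
$$\lambda=\big(0,(\omega,0)-\partial_IH_0(I_0)\big),\qquad\mu=\Lambda-\operatorname{diag}(\partial_B^2H_0(I_0),0).$$

**Lemma 3.** *Let $u$ be close to $u_0$. If $L\langle Y\rangle$, $\langle Y\rangle^TE\langle Y\rangle$ and $Z$ are $O(\xi)$, then the coefficients of $\det(z-L)-z^{2r}(z^2-m)$ are $O(\xi)$.*

*Proof.* Use the basis formed by the columns of $\langle Y\rangle$, those of $V$, and the coordinate vectors of $A$. It is close to a permutation of the standard basis. The first block column of $L$ is $O(\xi)$. Since $EL$ is symmetric, $\langle Y\rangle^TEL=O(\xi)$, so the last block row is $O(\xi)$ too. The matrix $V^TEV$ is the $2\times2$ symplectic matrix $E_2$. Hence the middle diagonal block is $E_2\Lambda+O(\xi)$, and $E_2\Lambda$ has characteristic polynomial $z^2-m$. ∎

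Set $K_n=(3/2)^nK_0$ and
$$d_n(m)=\min\{1,\ |i\omega\cdot\nu-j\kappa|\ :\ 0<|\nu|\le K_n,\ j=0,\pm1,\pm2\},$$
$$S_n=\Big\{|m|<1:\ \sum_{i\le n}\frac1{K_i}\log\frac{K_i}{d_i(m)}<\delta\Big\},\qquad S=\bigcap_nS_n,$$
$$\mathcal G=\{|m|\le\tfrac12:\ d_n(m)\ge e^{-\sqrt{K_n}}\text{ for all }n\}.$$
We also regard these as sets of values of $\kappa$. The constant $\delta$ will be small, depending only on $s$ and $N$. Then $K_0$ is taken large, in particular so that
$$\sum_iK_i^{-1}\big(\log K_i+2\sqrt{K_i}\big)<\delta/2,\qquad\gamma^2K^{-2\tau}\ge16e^{-\sqrt K}\quad\text{for }K\ge K_0.\tag{3.2}$$
The following properties are consequences of (1.2) and (3.2).

- **(S1)** $S_n$ is open. It contains the disc $|\kappa|\le\gamma K_n^{-\tau}/4$, and every $m$ within $e^{-2\sqrt{K_n}}/16$ of $\mathcal G$.
- **(S2)** $\mathcal G$ contains the closed $\kappa$-disc with diameter $[0,\frac12]$. Indeed, there either $|\kappa|\le|\omega\cdot\nu|/4$ or $\operatorname{Re}\kappa\ge(\omega\cdot\nu)^2/16$.
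- **(S3)** Call $\rho$ a *good radius* if $-\rho^2\in\mathcal G$. The whole circle $|\kappa|=\rho$ then lies in $\mathcal G$. The other radii below a small $\rho_1$ are covered by intervals of length $2e^{-\sqrt{K_n}}$. There are at most $CK_n^r$ of these for each $n$, and only values $K_n\ge c\rho_1^{-1/\tau}$ occur.
- **(S4)** If $\rho$ is a small good radius, the points $\kappa=y+i\rho$ with $0<y\le\rho$ are interior to $S$. Near such a point, the $d_n$ with large $n$ are controlled by $\operatorname{Re}\kappa$, and the others by continuity.

**Proposition 1.** *There are a neighbourhood $\mathcal U$ of $x^0$ and functions $u_n$, holomorphic on $\{x\in\mathcal U:m\in S_n\}$, real for real $x$, and equal to $u_0$ at $\varepsilon=0$, with the following property. The differences $u_{n+1}-u_n$, the errors (3.1) of $u_n$, and the coefficients of $\det(z-L_n)-z^{2r}(z^2-m)$ are $O(e^{-sK_n/8})$ in the norm $\|\cdot\|_s$.*

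*Proof.* Let $\mathfrak e_n(s')=\|e\|_{s'}+\|R\|_{s'}+|Z|$ be the error of $u_n$. Put $M_n=(K_n/d_n)^{c_1}$, with $c_1$ large and depending only on $N$. Put
$$s_0=4s,\qquad s_{n+1}=s_n-12K_n^{-1}\log M_n.$$
For $m\in S_n$ and small $\delta$ we have $s_{n+1}\ge2s$ and $2M_n\le e^{sK_n/4}$. The widths $s_n$ depend on $m$, but they enter only the estimates and not the definition of $u_n$.

We show by induction that, for $m\in S_n$,
$$\mathfrak e_n(s_n)\le\varepsilon_*,\qquad\mathfrak e_n(s)\le\varepsilon_*e^{-sK_n/2},\qquad\|u_n-u_0\|_{s_n}\le\varepsilon_*\sum_{i<n}K_i^{-1},\tag{3.3}$$
and that the spectrum of $L_n$ lies within $d_n/4$ of $\{0,\pm\kappa\}$. Here $\varepsilon_*$ is small, depending on $K_0$. For $n=0$ this holds if $\mathcal U$ is small.

*Small divisors.* Let $0<|\nu|\le K_i$ with $i\le n$. The spectra of $L_n$ and $\operatorname{ad}L_n$ are at distance at least $d_i/2$ from $i\omega\cdot\nu$. By Cramer's rule both resolvents are bounded by $Cd_i^{-4N^2}$. Since $d_i\ge e^{-\delta K_i}$, they are also bounded by $C_1e^{s|\nu|/2}$, where $C_1$ depends on $K_0$ but not on $n$.

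*The step.* Drop the index $n$, and let $\Pi$ be the projection on the modes $|\nu|\le K_n$. We define
$$u_{n+1}=(U+Gw,\ \lambda+\Delta\lambda,\ \mu+\Delta\mu,\ Ge^W,\ L+\Delta L).$$
Here $w=\Pi w$ and $W=\Pi W$, the matrices $W$ and $\Delta L$ are Hamiltonian, $\langle Gw\rangle=0$, $\langle W\rangle=0$, and
$$\begin{aligned}Dw-Lw&=\Pi\,G^{-1}(\Delta\lambda+E\Delta\mu\,U-e),\\ DW-[L,W]+\Delta L&=\Pi\big(G^{-1}E(\nabla^3H(X)[Gw]+\Delta\mu)G-R\big),\\ \Delta Z&=-Z,\end{aligned}\tag{3.4}$$
where $\Delta Z$ is the first variation of $Z$.

Given $(\Delta\lambda,\Delta\mu)$, the non-zero modes of the first equation and the condition $\langle Gw\rangle=0$ determine $w$. The second equation then determines $W$ and $\Delta L$. There remain the average of the first equation and the third equation. They form a square linear system for $(\Delta\lambda,\Delta\mu)$.

To find its matrix, set $e,R,Z$ equal to zero and take $|\Delta\lambda|+|\Delta\mu|=1$. By (3.3) and the second resolvent bound,
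$$\|w\|_{3s/2}=O(C_1\varepsilon_*),\qquad\|W\|_s=O(C_1^2\varepsilon_*),\qquad\Delta L=E\Delta\mu+O(C_1\varepsilon_*).$$
So the matrix is the identity up to $O(C_1^2\varepsilon_*)$. Thus (3.4) has a unique solution, holomorphic in $x$ and real for real $x$. The first resolvent bound gives
$$\|u_{n+1}-u_n\|_{s'}\le M_n\mathfrak e_n(s')\qquad(s\le s'\le s_n).\tag{3.5}$$

*The new errors.* The function $\log\mathfrak e_n$ is convex in $s'$. Interpolating between the first two bounds in (3.3) gives $\mathfrak e_n(s_{n+1})\le\varepsilon_*M_n^{-2}$. With (3.5), this proves the third bound in (3.3) for $n+1$.

We have $D(Gw)-\mathsf AGw=G(Dw-Lw+Rw)$, and the first variation of $R$ under $G\mapsto Ge^W$ is $DW-[L,W]+[R,W]$. So the new errors consist of quadratic terms and of the modes removed by $\Pi$ in (3.4). For $s'=s$ and $s'=s_{n+1}$ we obtain
$$\mathfrak e_{n+1}(s')\le M_n\mathfrak e_n(s')^2+M_ne^{-(s_{n+1}-s')K_n}\mathfrak e_n(s_{n+1}).$$
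For $s'=s_{n+1}$ this is at most $\varepsilon_*$. For $s'=s$ it is at most $2M_n\varepsilon_*e^{-sK_n}\le\varepsilon_*e^{-sK_{n+1}/2}$.

*The new spectrum.* Differentiating $e$ in $\psi$ gives
$$DY-LY=G^{-1}\partial_\psi e-RY.$$
Its average gives $L\langle Y\rangle=O(\mathfrak e_n(s))$. Its modes $0<|\nu|\le K_n$, together with the bound $\|Y\|_s\le C$ for the tail, give
$$\|Y-\langle Y\rangle\|_0\le CM_n\mathfrak e_n(s)+Ce^{-sK_n}\le Ce^{-sK_n/4}.$$
Moreover $\langle Y^TEY\rangle=\langle\partial_\psi X^TE\,\partial_\psi X\rangle=0$, by integration by parts. So Lemma 3 applies with $\xi=e^{-sK_n/4}$. By (3.5), its conclusion holds for $L_{n+1}$ as well. The eigenvalues of $L_{n+1}$ are therefore within $Ce^{-sK_n/8N}$ of $\{0,\pm\kappa\}$. For $m\in S_{n+1}$ this is less than $d_{n+1}/4$, since $d_{n+1}\ge e^{-\delta K_{n+1}}$. ∎

## 4. Dependence on the normal exponent

**Definition 3** (The class $\mathcal A$). *Let $\mathfrak m(x)$ be analytic near $x^0$, with $\mathfrak m(x^0)=0$. An element of $\mathcal A(\mathfrak m)$ is given by a sequence $F_n$, $n$ large, with values in a Banach space. For some neighbourhood $\mathcal U$ of $x^0$, the $F_n$ are holomorphic and uniformly bounded on $\{x\in\mathcal U:\mathfrak m(x)\in S_n\}$, and $|F_{n+1}-F_n|\le Ce^{-cK_n}$. The limit $F$ is defined where $\mathfrak m\in S$. Variables on which $\mathfrak m$ does not depend are called free.*

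By (S1), $F_n$ is holomorphic on a ball of radius $cK_n^{-2\tau}$ about $x^0$. So its Taylor coefficients at $x^0$ converge, and they define a formal series $\mathsf TF$. An analytic identity satisfied by the $F_n$ up to $O(e^{-cK_n})$ holds both for $F$ and for $\mathsf TF$.

**Lemma 4.** *The class is stable under analytic operations, under differentiation and substitution in free variables, and under the implicit function theorem for free variables. If $\mathfrak m=\varsigma t^p$ and $\mathsf TF$ is divisible by $t$, then $F/t$ is in the class. All these operations commute with $\mathsf T$.*

*Proof.* Choose $n_0$ large and then $\mathcal U$ small. All the $F_n$ with $n\ge n_0$ are then uniformly close to $F_{n_0}$, which is holomorphic on $\mathcal U$. By Cauchy's estimate so are their derivatives in the free variables. Each operation can therefore be performed on $F_n$, with uniform domains and with Lipschitz dependence on $F_n$.

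For the division, let $z$ denote the free variables and use $(F_n(t,z)-F_n(0,z))/t$. Here $F_n(0,z)\to0$. By (S1) and the maximum principle the increments are at most $CK_n^{2\tau/p}e^{-cK_n}$. ∎

**Lemma 5.** *Let $F\in\mathcal A(\varsigma t^p)$. The following hold uniformly in the free variables.*

*(i) For all $J$ and all small $t$ with $\varsigma t^p\in S$, the difference between $F$ and the terms of $\mathsf TF$ of degree less than $J$ in $t$ is at most $C^{J+1}(J!)^{2\tau/p}|t|^J$.*

*(ii) $F$ is Lipschitz on $\mathcal T=\{t\in[0,t_0]:\varsigma t^p\in\mathcal G\}$, for small $t_0$.*

*(iii) $F=\sum_{j<p}t^jF^{(j)}(\varsigma t^p)$ with $F^{(j)}\in\mathcal A(m)$.*

*Proof.* The increment $F_{n+1}-F_n$ is holomorphic for $|t|\le2\varrho_n$, where $\varrho_n=cK_n^{-2\tau/p}$. Its Taylor remainder of order $J$ is at most $Ce^{-cK_n}(|t|/\varrho_n)^J$. For $|t|\le\varrho_n$ this is Cauchy's estimate. For larger $t$ we bound the function and the polynomial separately. Summing over $n$ gives (i).

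By (S1) the same increment has Lipschitz constant at most $Ce^{-cK_n+2\sqrt{K_{n+1}}}$ on $\mathcal T$, which gives (ii). For (iii), decompose $F_n$ under multiplication of $t$ by the $p$-th roots of unity, and divide the $j$-th component by $t^j$. ∎

The solution of Proposition 1 belongs to $\mathcal A(-\det\Lambda)$. By (1.1) and Lemma 4 we can solve for $I_0$ the equations stating that the angle components of $\lambda$ vanish. Call $\Gamma$ the $B$-component of $\lambda$.

**Proposition 2.** *The resulting functions $X,\Gamma,\mu$ of $(\beta,\varepsilon,\Lambda)$ belong to $\mathcal A(-\det\Lambda)$, and $\mu=\Lambda-\Lambda^0$ at $\varepsilon=0$.*

*(i) If $m\in S$ and $\Gamma=\mu=0$, then $X$ solves (1.3). Its linearized flow is reducible, with characteristic polynomial $z^{2r}(z^2-m)$.*

*(ii) Let $\hat\Lambda(\beta,\varepsilon)$ be the formal solution of $\mathsf T\mu=0$. Substituting it in $\mathsf TX$, $\mathsf T\Gamma$ and $-\det\Lambda$ gives $\hat X$, $\hat\Gamma$ and $\hat m$.*

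*Proof.* In (i) the $A$-components of $\lambda$ vanish by (2.1), and the rest is Proposition 1. In (ii) the substituted series satisfy the equations of Lemma 1, and uniqueness applies. ∎

## 5. Quasi-analyticity for at most four degrees of freedom

Put
$$\mathcal Z=\{\nu:0<|\nu|\le K,\ |\omega\cdot\nu|\le4\rho\},\qquad\theta(K,\rho)=\sum_{\nu\in\mathcal Z}|\nu|^{-1}.$$
The dimension enters only through the following count, proved in Appendix A1.

**Lemma 6.** *Let $N\le4$. There are $C,\delta_1>0$ and arbitrarily large $T$ such that $\theta(K,\rho)\le C(\rho K+\rho^{\delta_1/\tau})$ whenever $T\le1/\rho\le T^{1+\delta_1}$ and $K\le1/\rho$.*

**Proposition 3.** *Let $N\le4$, $F\in\mathcal A(\varsigma t^p)$ and $\mathsf TF=0$. Then $F=0$ on $\mathcal T$, for small $t_0$.*

*Proof.* Freeze the free variables. By Lemma 5(iii) it is enough to treat a scalar $F\in\mathcal A(m)$, which we view as a function of $\kappa$. We may assume $|F_n|\le1$ and $|F-F_n|\le e^{-c_2K_n}$. Optimizing $J$ in Lemma 5(i) gives
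$$|F|\le C\exp(-c|\kappa|^{-1/\tau})\quad\text{on }S.\tag{5.1}$$

*Propagation of smallness.* Let $K=K_n$, let $\rho$ be small, and let $\rho'<\rho/4$ be a good radius. Put $h=\log(\rho/\rho')$. We claim that, if $|F|\le e^{-c_2K}$ on $|\kappa|=\rho'$ and $h\,\theta(K,\rho)$ is small enough, then
$$|F|\le3e^{-c_2K/2h}\tag{5.2}$$
on the circles of a set of good radii filling at least half of $[\rho/4,\rho/2]$.

For $|\kappa|\le\rho$ define the non-negative potential
$$v(\kappa)=\sum_{\nu\in\mathcal Z}\frac1{|\nu|}\sum_{j=1,2}\log\frac{6\rho}{|i\omega\cdot\nu-j\kappa|}.$$
A mode $\nu\notin\mathcal Z$ with $|\nu|\le K$ has all its divisors at least $|\omega\cdot\nu|/2$. For $\nu\in\mathcal Z$ we have $6\rho\ge|\omega\cdot\nu|$. So for $i\le n$,
$$\log\frac1{d_i}\le\log\frac{2K_i^\tau}\gamma+\sum_{\nu\in\mathcal Z,\ |\nu|\le K_i}\ \sum_{j=1,2}\log\frac{6\rho}{|i\omega\cdot\nu-j\kappa|}.$$
Since $\sum_{K_i\ge|\nu|}K_i^{-1}\le3/|\nu|$, the sum defining $S_n$ is at most $\delta/2+3v$. Hence $v\ge\delta/6$ outside $S_n$. The function
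$$\log\frac{|F_n|}2+c_2K\Big(\frac1h\log\frac\rho{|\kappa|}-\frac{6v(\kappa)}\delta\Big)$$
is subharmonic on $S_n\cap\{\rho'<|\kappa|<\rho\}$. Its upper limit is non-positive on each of the three parts of the boundary, so it is non-positive throughout.

Now $v(\kappa)$ is at most the sum obtained by replacing $|i\omega\cdot\nu-j\kappa|$ with $\big||\omega\cdot\nu|-j|\kappa|\big|$. The mean of that sum over $|\kappa|\in[\rho/4,\rho/2]$ is at most $C\theta$. By Markov's inequality and (S3), at least half of these radii are good and have $6v/\delta\le(\log2-\frac12)/h$ on their circles. This proves (5.2).

*Two applications.* Take a large $T$ as in Lemma 6, and write $\ell=\log(1/\rho)$.

First let $T\le1/\rho\le T^{1+\delta_1}$. Choose $K\asymp1/(\rho\ell^2)$ and a good $\rho'\asymp\rho^{2\tau}$. Then $h\le C\ell$ and $h\theta\le C/\ell$, and the hypothesis on the inner circle follows from (5.1). We obtain $|F|\le3\exp(-c/\rho\ell^3)$ on some good circle of radius comparable to $\rho$.

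Next let $T\le1/\rho\le T^{1+\delta_1/2}$. Choose $K\asymp1/(\rho\log^2\ell)$. Take as inner circle the one just obtained with $\rho\ell^{-4}$ in place of $\rho$. There $|F|\le3e^{-c\ell/\rho}\le e^{-c_2K}$. Now $h\le C\log\ell$ and $h\theta\le C/\log\ell$. Hence
$$|F|\le3\exp\big(-c/\rho\log^3\ell\big)\tag{5.3}$$
for a set of radii of measure at least $\rho/8$ in $[\rho/4,\rho/2]$.

*Conclusion.* Let $\mathcal D$ be a small $\kappa$-disc with diameter $[0,\kappa_0]$. By (S2), $F$ is holomorphic in $\mathcal D$ and continuous on its closure. By (5.3), each dyadic $\rho$ in the second range contributes at most $-c/(\log\log T)^3$ to $\int_{\partial\mathcal D}\log|F|\,|d\kappa|$. There are at least $c\log T$ such values. As $T$ is arbitrarily large, the integral is $-\infty$, and so $F=0$ in $\mathcal D$. By (S4), analytic continuation and continuity, $F$ also vanishes at $\kappa=i\rho$ for every small good $\rho$. ∎

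## 6. Realization and summation of the series

Fix a series, with root $\beta_*(\eta)$.

### 6.1. Parabolic series

Let $\Lambda_1,\Lambda_3$ be the diagonal entries of $\Lambda$ and $\Lambda_2$ the off-diagonal one. The cone $\det\Lambda=0$ lies in the domain of all the approximants.

For $F\in\mathcal A(-\det\Lambda)$, let $\tilde F_n$ be the polynomial of degree at most one in $\Lambda_2$ that agrees with $F_n$ at $\Lambda_2=\pm\sqrt{\Lambda_1\Lambda_3}$. Its coefficients are holomorphic in the other variables. Apply the maximum principle on a small polydisc in $(\Lambda_1,\Lambda_3)$ whose distinguished boundary avoids $\Lambda_1\Lambda_3=0$. It shows that $\tilde F_n$ converges uniformly to a function $\tilde F$, holomorphic in a full neighbourhood of the base point. This function equals $F$ on the cone. Also $\mathsf TF-\tilde F$ is formally divisible by $\det\Lambda$, because each $F_n-\tilde F_n$ is.

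Solve $\tilde\mu=0$ for $\Lambda=\tilde\Lambda(\beta,\varepsilon)$ by the analytic implicit function theorem. Define the convergent series
$$\Gamma^\sharp=\tilde\Gamma(\beta,\varepsilon,\tilde\Lambda),\qquad m^\sharp=-\det\tilde\Lambda.$$
The formal ideals $(\mathsf T\Gamma,\mathsf T\mu,\det\Lambda)$ and $(\tilde\Gamma,\tilde\mu,\det\Lambda)$ coincide. Eliminating $\Lambda$ and using Proposition 2(ii), we get
$$(\hat\Gamma,\hat m)=(\Gamma^\sharp,m^\sharp)\qquad\text{as ideals of }\mathbb R[[\beta-\beta_0,\varepsilon]].\tag{6.1}$$
At every common zero of $\Gamma^\sharp$ and $m^\sharp$, the function $\tilde X(\beta,\varepsilon,\tilde\Lambda)$ solves (1.3) with $m=0$.

If the series is parabolic, (6.1) shows that $\beta_*$ is a formal root of both $\Gamma^\sharp$ and $m^\sharp$. Suppose one of them is non-zero. Then $\beta_*$ converges, by the Newton–Puiseux theorem. Substitution gives tori that are holomorphic in $\eta$, and by Lemma 1 their Taylor series is the given one.

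If both vanish, then $\hat\Gamma\equiv\hat m\equiv0$, and $\tilde X(\beta,\varepsilon,\tilde\Lambda)$ solves (1.3) for all $(\beta,\varepsilon)$ near $(\beta_0,0)$. By Lemma 1 it is the sum of $\hat X$. This applies at every $\beta_0\in\mathbb T$. The given series is realized by taking a smooth function $\beta(\eta)$ with Taylor series $\beta_*$. This proves Theorem 1(i).

### 6.2. Reduction to one equation

Now assume (1.4). If $k<\infty$, let $e_0$ be the order in $\eta$ of $\partial_\beta^k\hat\Gamma(\beta_*,\sigma\eta^q)$; if $k=\infty$, put $e_0=0$. Fix $l>\max(p,e_0)$. Let $\beta^{[l]}$ and $\Lambda^{[l]}$ be the Taylor polynomials of degree $l$ of $\beta_*$ and of $\hat\Lambda(\beta_*,\sigma\eta^q)$. Substitute
$$\varepsilon=\sigma\eta^q,\qquad\beta=\beta^{[l]}(\eta)+\eta^ly,\qquad\Lambda=\Lambda^{[l]}(\eta)+\eta^l\xi.$$
Then $-\det\Lambda=\varsigma\eta^pc(\eta,\xi)$, with $c$ analytic and $c(0,\xi)=c_0$. We replace $\eta$ by the variable $t=\eta\,c(\eta,\xi)^{1/p}$. Now $m=\varsigma t^p$ exactly, so $X,\Gamma,\mu$ belong to $\mathcal A(\varsigma t^p)$, with $y$ and $\xi$ free.

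The series $\mathsf T\mu$ is an invertible formal matrix applied to $\Lambda-\hat\Lambda(\beta,\varepsilon)$. Since $\partial_\beta\hat\Lambda=O(\varepsilon)$, this difference is $\eta^l(\xi+O(\eta))$. By Lemma 4 we may divide $\mu$ by $t^l$ and solve $\mu=0$ for $\xi=\xi(t,y)$. We are left with functions of the class
$$\eta=t\,w(t,y),\qquad X(t,y),\qquad\Phi(t,y)=\Gamma,$$
where $w(0,y)=c_0^{-1/p}$. Every real zero of $\Phi$ with $t\in\mathcal T$ gives a torus.

Put $\hat y(\eta)=\eta^{-l}(\beta_*-\beta^{[l]})=O(\eta)$. Let $y_*(t)$ be the formal solution of $y=\hat y(t\,\mathsf Tw(t,y))$. By Proposition 2(ii), substituting $y=y_*(t)$ in $t\,\mathsf Tw$ and $\mathsf TX$ gives $\eta$ and the Lindstedt series, re-expanded in $t$.

If $k=\infty$, then $\mathsf T\Phi=0$. If $k<\infty$, Taylor's formula at $\beta_*$ gives
$$\hat\Gamma(\beta,\varepsilon)=\eta^{lk+e_0}(y-\hat y(\eta))^k(c'+O(\eta)),\qquad c'\ne0.$$
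Hence $\Psi=t^{-lk-e_0}\Phi$ belongs to the class, and
$$\Psi(0,y)=c''y^k,\quad c''\ne0,\qquad\mathsf T\Psi=(y-y_*(t))^k\times\text{unit}.\tag{6.2}$$
The implicit function theorem, applied to $\partial_y^{k-1}\Psi=0$, gives $y(t)\in\mathcal A(\varsigma t^p)$ with Taylor series $y_*$. The functions $\partial_y^j\Psi(t,y(t))$, $j<k$, have zero Taylor series.

### 6.3. Proof of Theorem 1(ii) and (iii)

We choose a function $\Psi_*$ whose zeros with $t\in\mathcal T$ are zeros of $\Phi$.

- If $N\le4$ and $k<\infty$, take $\Psi_*=y-y(t)$. By Proposition 3, $\Psi(t,y(t))=0$ on $\mathcal T$.
- If $N\le4$ and $k=\infty$, then $\Phi=0$ on $\mathcal T$ by Proposition 3. Take $\Psi_*=y-\tilde y(t)$, with $\tilde y$ real and smooth and with Taylor series $y_*$.
- If $N>4$ and $k$ is odd, take $\Psi_*=\Psi$.

In all cases $\Psi_*(0,y)$ is a non-zero multiple of $y^{k_*}$, with $k_*$ odd. Along the small zeros of $\Psi_*$ with $t\in\mathcal T$, the variable $y$ is asymptotic to $y_*(t)$. In the third case this follows by expanding $\Psi$ at $y(t)$, which gives $|y-y(t)|^k=O(t^J)$ for every $J$. By Lemma 5(i), the corresponding tori satisfy (i) and (ii) of Definition 2. It remains to see which values of $\eta$ are reached.

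Take $t_0\in\mathcal T$ positive. Extend $w$ and $\Psi_*$ from $\mathcal T$ to $[0,t_0]$ by linear interpolation in $t$. By Lemma 5(ii) the extensions are Lipschitz in $t$, and they are holomorphic in a disc $|y|\le2y_0$. For small $\eta>0$ and $y\in[-y_0,y_0]$, the equation $t\,w(t,y)=\eta$ has a unique small solution $t(\eta,y)\asymp\eta$, continuous in $y$. The function $\Psi_*(t(\eta,y),y)$ has opposite signs at $y=\pm y_0$. So every small $\eta$ comes from a real zero $(t,y)$ of the extended $\Psi_*$.

In the hyperbolic case $\mathcal T=[0,t_0]$ by (S2), and the proof is complete.

In the elliptic case let $\eta\le\eta_1$, and suppose $t\notin\mathcal T$. By (S3), $t$ lies in one of a family of intervals $Q$ of length at most $Ce^{-c\sqrt{K_n}}$. There are at most $CK_n^r$ of them for each $n$, and $K_n\ge c\eta_1^{-p/2\tau}$. Fix a point $t_Q$ in each.

By Rouché's theorem $\Psi_*(t_Q,\cdot)$ has exactly $k_*$ zeros $y_i$, all small, and $|\Psi_*(t_Q,y)|\ge c\prod_i|y-y_i|$ for $|y|\le y_0$. At our zero $(t,y)$ we have $|\Psi_*(t_Q,y)|\le C|Q|$. So $y$ is within $C|Q|^{1/k_*}$ of some $y_i$, and $\eta$ is within $C|Q|^{1/k_*}$ of one of the $k_*$ points $t_Qw(t_Q,y_i)$. The values of $\eta$ that are missed therefore have measure at most
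$$C\sum_Q|Q|^{1/k_*}\le C\exp\big(-c\,\eta_1^{-p/4\tau}\big).$$
Theorem 1 is proved. ∎

The Corollary follows. If $\hat\Gamma\not\equiv0$, use the two series of Lemma 2. Otherwise any two constants $\beta_*$ give two series, to which Theorem 1(i) or (iii) applies.

### 6.4. Proof of Theorem 2

The functions $t\,w(t,y(t))$ and $X(t,y(t))$ belong to $\mathcal A(\varsigma t^p)$. By Lemma 5(i) their Taylor series are Gevrey of order $2\tau/p$. Inversion and composition of formal series preserve the Gevrey order, and this gives (i).

If $\tau=1$, then $N\le3$ by Dirichlet's theorem, so these two functions parametrize the tori of Section 6.3. Decompose them as in Lemma 5(iii). Each component is holomorphic in the disc $\mathcal D$. By Lemma 5(i), its remainder of order $J$ in $\kappa$ is at most $C^{J+1}J!\,|\kappa|^J$ there. The Nevanlinna–Sokal theorem [S] states that a function with these two properties is the Borel sum of its series. In the elliptic case (S4) continues the sum up to $\kappa=it^{p/2}$, $t\in\mathcal T$. ∎

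## 7. Conclusions

Three questions are not settled by this paper.

(1) The statement that every fractional Lindstedt series is realized is true for $N\le4$ and false for $N\ge10$. We do not know the answer for $5\le N\le9$, nor for convex $H_0$ and $N\ge5$. Only non-parabolic series of even or infinite multiplicity are in doubt.

(2) The existence of two tori at every Diophantine frequency is left open when $N\ge5$, $\hat\Gamma\equiv0$ and $\hat m\not\equiv0$. This formal situation does occur. For $H_0=\omega\cdot A+|I|^2/2$ and $f=A_1\cos\beta+A_2\sin\beta$ one finds $\hat\Gamma=0$ and $\hat m=-\varepsilon^2$, although in this example the tori are explicit.

(3) We do not claim that the tori realizing a given series are unique.

## Appendix A1. Proof of Lemma 6

Take $\delta_1=1/(8\tau+8)$. For $r\le2$ any large $T$ will do. For $r=3$ we require that no $0\ne n\in\mathbb Z^3$ satisfies
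$$|n|\le T^{1+4\delta_1},\qquad|\omega\wedge n|\le T^{-1+4\delta_1}.\tag{A1.1}$$

There are arbitrarily large such $T$. Otherwise each large $T=2^i$ has a solution $n_i$. Since $\omega$ is not parallel to an integer vector, $\nu=n_i\wedge n_{i+1}$ is non-zero for infinitely many $i$. Splitting $n_i$ and $n_{i+1}$ along $\omega$ and $\omega^\perp$ gives $|\nu|\le CT^{8\delta_1}$ and $|\omega\cdot\nu|\le CT^{-2+8\delta_1}$. This contradicts (1.2).

Let $Q\le2K$ be dyadic, so that $Q\le2/\rho$. Let $\lambda_1\le\dots\le\lambda_r$ be the successive minima of the body $\{|x|\le Q,\ |\omega\cdot x|\le4\rho\}$. It contains a non-zero lattice point only if $Q\ge c\rho^{-1/\tau}$. The number of its lattice points is at most $C\prod_{\lambda_i\le1}\lambda_i^{-1}$ (see [He]). There are three cases.

- If $\lambda_r\le1$, Minkowski's second theorem bounds this number by $C$ times the volume, hence by $C\rho Q^2$.
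- If $\lambda_1\le1<\lambda_2$, then (1.2) gives $\lambda_1^{\tau+1}\ge c/(\rho Q^\tau)\ge cQ^{1-\tau}$. The number is at most $CQ^{1-\delta_1}$.
- If $r=3$ and $\lambda_2\le1<\lambda_3$, let $n$ be the cross product of two vectors realizing $\lambda_1$ and $\lambda_2$. Then $|n|\le C\lambda_1\lambda_2Q^2$ and $|\omega\wedge n|\le C\lambda_1\lambda_2Q\rho$. If $\lambda_1\lambda_2\le Q^{\delta_1-1}$, then $n$ would satisfy (A1.1). So again the number is at most $CQ^{1-\delta_1}$.

The shell $Q/2<|\nu|\le Q$ thus contributes at most $C(\rho Q+Q^{-\delta_1})$ to $\theta$. Summing over $Q$ proves the lemma. ∎

## Appendix A2. Proof of Theorem 3(i)

Let $g(\alpha)=\sum_{\nu\ne0}e^{-|\nu|}e^{i\nu\cdot\alpha}$ and
$$H=\omega\cdot A+\tfrac12|I|^2+\varepsilon B\big(\sin\beta+g(\alpha)(1+\cos\beta)\big).$$
The manifold $I=0$ is invariant. On it $\dot\alpha=\omega$, and $z=\tan(\beta/2)$ obeys $\dot z=\varepsilon(z+g)$. This gives a Lindstedt series in $\eta=\varepsilon$, with $z=\varepsilon(D-\varepsilon)^{-1}g$.

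The linearized system is triangular, with exponents $0$ and $\pm\varepsilon$, so $m=\varepsilon^2$. In $\hat X$ one has $B=-\varepsilon\sin\beta+O(\varepsilon^2)$. Hence $\hat\Gamma=-\varepsilon^2\sin\beta\cos\beta+O(\varepsilon^3)$, and $k=1$.

At $\psi=0$ the coefficient of $\varepsilon^{2j}$ in $z$ is
$$(-1)^j\sum_{\nu\ne0}e^{-|\nu|}(\omega\cdot\nu)^{-2j}.$$
If the series of $\beta$ is Gevrey of order $\tau'$, so is that of $z$. Keeping a single $\nu$ and taking $j=|\nu|$ then gives $|\omega\cdot\nu|\ge c|\nu|^{-\tau'}$, a contradiction. ∎

## Appendix A3. Proof of Theorem 3(ii)

*A flat series of simple fractions.* Let $\omega'\in\mathbb R^4$ be a basis of a real quartic number field, so that $|\omega'\cdot\nu|\ge c|\nu|^{-3}$. The body $\{|x|\le K,\ |\omega'\cdot x|\le K^{-3}\}$ has volume $\asymp1$ and first minimum at least $c$. By Minkowski's second theorem, the lattice translates of a fixed multiple of it cover $\mathbb R^4$.

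Take for $K$ a large multiple of $j$. We find $\nu_j\in\mathbb Z^4$, $j\ge1$, with
$$|\nu_j|\le Cj,\qquad x_j:=\omega'\cdot\nu_j=s_j^{-2},\qquad|s_j-j|\le\tfrac14.$$
For $m>0$ put
$$P(m)=\frac1m\prod_{j\ge1}\frac m{m+x_j^2},\qquad R_j=\prod_{i\ne j}\Big(1-\frac{s_j^4}{s_i^4}\Big)^{-1}.$$
Then $P>0$, and $P(m)=O(m^J)$ as $m\to0^+$ for every $J$.

We have $\prod_{i\ne j}|1-j^4/i^4|=\sinh(\pi j)/(4\pi j)$. Replacing $i,j$ by $s_i,s_j$ changes the logarithm of the $i$-th factor by $O(1/|i-j|+1/i)$ if $i\le2j$, and by $O(j^3/i^4)$ if $i>2j$. Hence $|R_j|\le Cj^Ce^{-\pi j}$.

The residues of the partial products of $P$ tend to the $R_j$ and are bounded by $|R_j|$. So
$$P(m)=\sum_j\frac{R_j}{m+x_j^2},$$
and the formal expansion of this sum in powers of $m$ is zero. Define the real analytic functions on $\mathbb T^4$
$$g_1(\theta)=\sum_j|R_j|^{1/2}\cos(\nu_j\cdot\theta),\qquad g_2(\theta)=-2\sum_j\operatorname{sign}(R_j)|R_j|^{1/2}\cos(\nu_j\cdot\theta).$$
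They satisfy
$$\langle g_1(D-\varepsilon)^{-1}g_2\rangle=-\langle g_2(D+\varepsilon)^{-1}g_1\rangle=\varepsilon P(\varepsilon^2).\tag{A3.1}$$

*The Hamiltonian.* Let $N=10$; for larger $N$ add uncoupled rotators. Write $A=(A',A'',a)\in\mathbb R^4\times\mathbb R^4\times\mathbb R$, with conjugate angles $(\theta,\alpha'',\alpha_9)$. Complete $\omega'$ to a Diophantine $\omega\in\mathbb R^9$, which almost every choice of the other components does. Put
$$H=\omega\cdot A+A'\cdot A''+aB+\tfrac13a^3+\varepsilon\big[(B+g_1(\theta))\sin\beta+aB\,g_2(\theta)\big].$$
This satisfies (1.1). The actions $A''$ and $a$ are conserved. On a torus with frequency $\omega$ we must have $A''=0$ and $D\theta=\omega'$. With $a=\varepsilon u$, and allowing a constant force $\Gamma$, the relevant equations are
$$\begin{aligned}D\beta&=\varepsilon(\sin\beta+u+\varepsilon ug_2),\\ DB&=-\varepsilon(B+g_1)\cos\beta+\Gamma,\\ D\alpha_9&=\omega_9+a^2+B(1+\varepsilon g_2).\end{aligned}\tag{A3.2}$$

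There is a Lindstedt series with $A=0$, $\beta=0$ and $B=-\varepsilon(D+\varepsilon)^{-1}g_1$. Indeed, by (A3.1) the formal average of $B(1+\varepsilon g_2)$ vanishes, so the last equation is formally solvable. The linearized system is triangular, with $m=\varepsilon^2$. So the series is hyperbolic.

*Absence of tori.* Let $\varepsilon>0$ be small. The operator $\varepsilon(D-\varepsilon)^{-1}$ has norm at most $1$ on continuous functions. By contraction, the first equation in (A3.2) has a unique small solution $\beta_u$ for complex $|u|\le u_0$, with $u_0$ independent of $\varepsilon$. This solution is holomorphic and odd in $u$.

Put $\mathcal J(u)=\langle g_1\sin\beta_u\rangle$. At $u=0$ we have $\partial_u\beta_u=-1+\varepsilon^2(D-\varepsilon)^{-1}g_2$. So $\mathcal J'(0)=\varepsilon^3P(\varepsilon^2)>0$.

For analytic $g$ of zero average and entire $F$, integration by parts gives
$$\langle gF(\beta_u)\rangle=-\varepsilon\big\langle(D^{-1}g)\,F'(\beta_u)\,(\sin\beta_u+u+\varepsilon ug_2)\big\rangle.$$
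Apply this three times, noting that $g_2D^{-1}g_1$ is odd in $\theta$ and so has zero average. We get $\mathcal J=O(\varepsilon^3)$ on $|u|\le u_0$. Since $\mathcal J$ is odd, Cauchy's estimate gives, for $|u|\le u_0/2$,
$$\mathcal J'(u)=\varepsilon^3P(\varepsilon^2)+O(\varepsilon^3u^2).\tag{A3.3}$$

Now compute $\langle D(B\,\partial_u\beta_u)\rangle=0$ from (A3.2). The last equation there gives $\langle B(1+\varepsilon g_2)\rangle=-a^2$, and we obtain
$$\Gamma\,\langle\partial_u\beta_u\rangle=\varepsilon\big(\mathcal J'(u)+\varepsilon^2u^2\big).\tag{A3.4}$$
Suppose a real invariant torus has $\sup|\beta|$ small. Then $u=-\langle\sin\beta\rangle$ is small, $\beta=\beta_u$ and $\Gamma=0$. But by (A3.3) the right side of (A3.4) is strictly positive. So no such torus exists.

Finally, the same computations hold for formal series. They give $\hat\Gamma=-\varepsilon^3\sin^2\beta\cos\beta+O(\varepsilon^4)$. The multiplicity of the series is therefore at most $2$, and by Theorem 1(ii) it is not $1$. ∎
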